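\documentclass[11pt,twoside]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\oo}{\omega}
\newcommand{\ee}{\epsilon}
\newcommand{\vp}{\varphi}
\newcommand{\cP}{\mathcal P}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\pbp}{\sqrt{-1}\partial\bar\partial}
\newcommand{\dd}[1]{\sqrt{-1}\partial #1\wedge\bar\partial #1}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{claim}[prop]{Claim}
\newtheorem{rem}[prop]{Remark}

\title{\bf\Large The optimal Ricci bound for the energy functionals $E_k$\\ and their critical points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On every Fano manifold we find all linear inequalities between the differences $E_k-(k+1)E_0$ of the Chen-Tian functionals that hold under a given bound $Ric\geq -c\,\oo$, $c\ge0$. In particular, for $k\geq 2$ the functional $E_k$ has a lower bound on these metrics exactly when $c\leq \frac 2{k-1}$ and the $K$-energy has a lower bound. We also prove that every critical point of $E_1$ in the anticanonical class is K\"ahler-Einstein, which answers a question of X.~X.~Chen.
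\end{abstract}

\section{Introduction}

Chen and Tian \cite{CT} attached to a K\"ahler class a sequence of functionals $E_0,\dots,E_n$, starting with Mabuchi's $K$-energy $E_0$. In the anticanonical class of a Fano manifold, a K\"ahler-Einstein metric is a critical point of each of them. It minimizes $E_0$, by the work of Bando-Mabuchi \cite{BM} and Bando \cite{Ba}, and $E_0$ has no other critical points. This paper studies how much of this remains true for $k\geq 1$.

On a K\"ahler-Einstein Fano manifold, Song-Weinkove \cite{SW} bounded $E_1$ from below on the whole class, and $E_k$ on the metrics of nonnegative Ricci curvature. Pali \cite{Pa} expressed $E_1-2E_0$ as a Dirichlet integral, and Chen-Li-Wang \cite{CLW} showed that $E_0$ and $E_1$ are bounded below simultaneously. H.~Li \cite{Li} extended Pali's formula to all $k$ and deduced that $E_k-(k+1)E_0$ has a lower bound when the Ricci curvature is at least $-\frac2{k-1}$. Rubinstein \cite{Ru} gave another form of this formula and proved that the lower bounds of all the $E_k$ are equivalent on the metrics of positive Ricci curvature. He also showed that boundedness from below fails for the higher functionals on the whole class \cite[Corollary 5.5]{Ru}. To our knowledge it was not known where the transition occurs, or even whether an arbitrary lower bound on the Ricci curvature would suffice.

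As for critical points, Chen asked whether those of $E_1$ must be K\"ahler-Einstein (see \cite[Section 1]{To}). Tosatti \cite{To} proved this when the scalar curvature is greater than $-n$. He proved the same for every $E_k$ when the Ricci curvature is nonnegative, and asked whether these assumptions can be dropped. For $E_n$ no assumption is needed, by Maschler \cite{Ma}.\\

We need some notation. Let $M$ be a connected Fano manifold of dimension $n$, let $\oo\in 2\pi c_1(M)$ be a K\"ahler metric with volume $V=\int_M\oo^n$, and fix $h_\oo$ with $Ric_\oo=\oo+\pbp h_\oo$. Denote by $\cP(M,\oo)$ the set of smooth real functions $\vp$ with $\oo_\vp=\oo+\pbp\vp>0$, and for $c\geq 0$ put
$$\cP_c=\{\vp\in\cP(M,\oo)\;|\;Ric_\vp\geq -c\,\oo_\vp\}.$$
The functionals are determined by $E_k(0)=0$ and
\begin{equation}\label{var}
\frac{dE_k}{dt}=\frac{k+1}V\int_M\Delta\dot\vp\;Ric_\vp^k\wedge\oo_\vp^{n-k}
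-\frac{n-k}V\int_M\dot\vp\,(Ric_\vp^{k+1}-\oo_\vp^{k+1})\wedge\oo_\vp^{n-k-1},
\end{equation}
where $\Delta=\mathrm{tr}_{\oo_\vp}\pbp$. The function
$$u=\log\frac{\oo_\vp^n}{\oo^n}+\vp-h_\oo$$
satisfies $\pbp u=\oo_\vp-Ric_\vp$. The formula of Li \cite[Corollary 2.3 and Section 3.1]{Li} (see also \cite[Proposition 2.6]{Ru}) reads
\begin{equation}\label{Li}
E_k(\vp)-(k+1)E_0(\vp)-c_k=\frac1V\int_M\dd u\wedge\sum_{j=0}^{k-1}(k-j)Ric_\vp^j\wedge\oo_\vp^{n-1-j},
\end{equation}
where the constant $c_k$ is fixed by evaluating at $\vp=0$. We write
$$P_k(x)=\sum_{j=0}^{k-1}(k-j)x^j.$$
Our main theorem describes every inequality that can be drawn from (\ref{Li}) on $\cP_c$.

\begin{theo}\label{theo1}
Let $c\geq 0$ and $b_1,\dots,b_n\in\RR$, and set
$$G=\sum_{k=1}^n b_k\big(E_k-(k+1)E_0-c_k\big),\qquad P=\sum_{k=1}^n b_kP_k.$$
The following are equivalent:
\begin{enumerate}
\item $G$ is bounded from below on $\cP_c$;
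\item $G\geq 0$ on $\cP_c$;
\item $P^{(j)}(-c)\geq 0$ for $j=0,\dots,n-1$.
\end{enumerate}
More precisely, for each $j=0,\dots,n-1$ there are $\kappa>0$ and a family $\vp_\ee\in\cP_c$, independent of the $b_k$, such that $\|\vp_\ee\|_{C^0}$ and $E_0(\vp_\ee)$ are bounded and
\begin{equation}\label{slope}
G(\vp_\ee)=\kappa\,P^{(j)}(-c)\log\frac1\ee+O(1)\qquad(\ee\to0).
\end{equation}
\end{theo}

\begin{rem}
The implication $3\Rightarrow2$ is the Taylor expansion argument that Li used for $P=P_k$. The new part is (\ref{slope}). It shows that the pointwise condition 3 is forced by the integral inequality, on every Fano manifold.
\end{rem}

From Theorem \ref{theo1} we obtain the exact thresholds.

\begin{theo}\label{theo2}
Let $2\leq k\leq n$ and $c\geq 0$.
\begin{enumerate}
\item If $c>\frac2{k-1}$, then $E_k\to-\infty$ along a family in $\cP_c$ with uniformly bounded potentials and $K$-energy. Consequently, $E_k$ is bounded from below on $\cP_c$ if and only if $c\leq\frac2{k-1}$ and $E_0$ is bounded from below on $\cP(M,\oo)$.
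\item The functional $\frac1{k+1}E_k-\frac1kE_{k-1}$ is bounded from below on $\cP_c$ if and only if $c\leq\frac1k$. In that case
$$\frac{E_k-c_k}{k+1}\geq\frac{E_{k-1}-c_{k-1}}k\quad\text{on }\cP_c.$$
\end{enumerate}
\end{theo}

\begin{rem}
In the range $c\leq\frac2{k-1}$, the equivalence in part 1 comes from \cite{Li} and \cite{Ru}. What we add is that the range cannot be enlarged, even on $\CC P^n$. The inequality in part 2 was known for positive Ricci curvature \cite{Ru}.
\end{rem}

We turn to critical points. Below, $u_i$ and $u_{ij}$ are covariant derivatives of type $(1,0)$ and $(2,0)$ in a unitary frame of $\oo_\vp$, repeated indices are summed, and $|\nabla u|^2=u_iu_{\bar i}$.

\begin{theo}\label{theo3}
For every $\vp\in\cP(M,\oo)$,
$$\frac d{dt}\Big|_{t=0}E_1(\vp+te^{u/2})=-\frac1{nV}\int_M\Big(\big|u_{ij}+\tfrac12u_iu_j\big|^2+n|\nabla u|^2\Big)e^{u/2}\,\oo_\vp^n.$$
In particular, every critical point of $E_1$ is K\"ahler-Einstein.
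\end{theo}

\begin{rem}
This answers Chen's question. The derivative of $E_1$ in the direction $u$ of the K\"ahler-Ricci flow was computed by a Bochner formula in \cite[Theorem 3.2]{CLW}, where it is shown to have a sign under a lower bound on the scalar curvature. The direction $e^{u/2}$ produces an exact square, in the spirit of Obata's argument \cite{Ob}.
\end{rem}

For the remaining values of $k$ we have two rigidity statements. A critical point has \emph{finite Morse index} if the subspaces of $C^\infty(M,\RR)$ on which the second variation is negative definite have bounded dimension.

\begin{theo}\label{theo4}
Let $2\leq k\leq n-1$ and let $\vp$ be a critical point of $E_k$. Then $\oo_\vp$ is K\"ahler-Einstein in each of the following cases:
\begin{enumerate}
\item $\vp$ has finite Morse index, for instance $\vp$ is a local minimum;
\item $Ric_\vp\geq-\frac2{3k}\,\oo_\vp$.
\end{enumerate}
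\end{theo}

\begin{rem}
With Theorem \ref{theo3} and \cite{Ma}, this shows that local minima of any $E_k$ are K\"ahler-Einstein, and it settles Tosatti's question for $n\leq2$. For $2\leq k\leq n-1$ our answer is partial. We do not exclude critical points of infinite index that violate condition 2, and we do not claim that $\frac2{3k}$ is optimal.
\end{rem}

\section{Linear inequalities between the functionals $E_k$}

This section is devoted to Theorem \ref{theo1}. Fix $c\geq0$, and for $0\leq j\leq n-1$ define
$$T_j(\vp)=\frac1V\int_M\dd u\wedge(Ric_\vp+c\,\oo_\vp)^j\wedge\oo_\vp^{n-1-j}.$$
These functionals are nonnegative on $\cP_c$. Expanding $P$ about $-c$ in (\ref{Li}) gives
\begin{equation}\label{taylor}
G=\sum_{j=0}^{n-1}\frac{P^{(j)}(-c)}{j!}\,T_j.
\end{equation}
The key point is that any one of the $T_j$ can be made large while the others stay bounded.

\begin{prop}\label{prop}
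Let $1\leq r\leq n$. There are an integer $m>0$ and a family $\vp_\ee\in\cP_c$, $0<\ee\leq\frac12$, such that $\|\vp_\ee\|_{C^0}$ and $E_0(\vp_\ee)$ are bounded, and
$$T_{r-1}(\vp_\ee)=\frac{(1+c)^{r+1}}m\log\frac1\ee+O(1),\qquad T_j(\vp_\ee)=O(1)\quad(j\neq r-1).$$
\end{prop}

We obtain the family by concentrating the Ricci curvature near a complete intersection of codimension $r$. For $r=1$ this is the familiar smoothing of a conical metric, as in \cite{CDS,Ti}. Throughout the section, $C$ denotes a positive constant independent of $\ee$.

Give $K_M^{-1}$ a Hermitian metric with curvature form $\oo$, and choose $m>2(1+c)$ so that $K_M^{-m}$ is very ample. By Bertini's theorem there are sections $s_1,\dots,s_r$ of $K_M^{-m}$ that vanish transversally along their common zero set $Z$. Scale them so that $|s|^2=\sum_i|s_i|^2\leq\frac12$, and put
$$\nu=|s|^2+\ee\le1,\qquad\psi=\frac1m\log\nu,\qquad\theta=\oo+\pbp\psi.$$

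\begin{lem}\label{lemB}
The form $\theta$ is K\"ahler. The numbers $B_j=\frac1V\int_M(-\psi)\,\theta^j\wedge\oo^{n-j}$ satisfy
$$B_j=O(1)\quad(0\le j<r),\qquad B_j=\frac1m\log\frac1\ee+O(1)\quad(r\leq j\leq n).$$
\end{lem}

\begin{proof}
Near a point $x$, take a holomorphic frame of $K_M^{-1}$ with squared norm $e^{-\phi}$, where $\phi(x)=0$ and $d\phi(x)=0$. In this frame the sections form a holomorphic map $f$ to $\CC^r$, and $m\theta=\pbp\log(|f|^2+\ee e^{m\phi})$. Hence at $x$
\begin{equation}\label{theta}
m\theta=f^*\eta+\frac{m\ee}\nu\,\oo,\qquad\eta=\pbp\log(|w|^2+\ee)\ \text{ on }\CC^r.
\end{equation}
At $f(x)$, the eigenvalues of $\eta$ with respect to the Euclidean form are $\nu^{-1}$, with multiplicity $r-1$, and $\ee\nu^{-2}$. In particular $\theta>0$. Since $df(x)$ is the covariant derivative of $(s_1,\dots,s_r)$, it is bounded independently of $x$. Therefore
$$f^*\eta\leq C\nu^{-1}\oo,\qquad (f^*\eta)^r\wedge\oo^{n-r}\leq C\ee\nu^{-r-1}\oo^n.$$
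In the expansion of $\theta^r$ by (\ref{theta}), every term other than $(f^*\eta)^r$ contains a factor $\ee/\nu\leq 1$ and at most $r-1$ factors $f^*\eta$. It follows that
\begin{equation}\label{point}
\theta\leq C\nu^{-1}\oo,\qquad\theta^r\wedge\oo^{n-r}\leq C\ee\nu^{-r-1}\oo^n.
\end{equation}

Integration by parts gives $B_{j+1}-B_j=\frac1V\int_M\dd\psi\wedge\theta^j\wedge\oo^{n-j-1}\geq0$. Since $0\leq-\psi\leq\frac1m\log\frac1\ee$, we get
$$0\leq B_0\leq\cdots\leq B_n\leq\frac1m\log\frac1\ee.$$
So it is enough to bound $B_{r-1}$ from above and $B_r$ from below.

Cover $Z$ by finitely many charts with coordinates $(w,z)\in\CC^r\times\CC^{n-r}$ in which $|s|$ is comparable to $|w|$. By (\ref{point}),
$$B_{r-1}\leq C\int_M\big|\log|s|^2\big|\,|s|^{-2(r-1)}\,\oo^n<\infty,$$
and
$$\frac1m\log\frac1\ee-B_r=\frac1{mV}\int_M\log\frac\nu\ee\;\theta^r\wedge\oo^{n-r}\leq C\int_M\frac{\ee\log(\nu/\ee)}{\nu^{r+1}}\,\oo^n.$$
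Outside the charts the last integrand is bounded. Each chart contributes at most a constant times
$$\int_{\CC^r}\frac{\ee\log(1+|w|^2/\ee)}{(\ee+|w|^2)^{r+1}}\,d\mathrm{vol}(w)=\int_{\CC^r}\frac{\log(1+|w|^2)}{(1+|w|^2)^{r+1}}\,d\mathrm{vol}(w)<\infty.\qedhere$$
\end{proof}

\noindent{\it Proof of Proposition \ref{prop}.}
By the theorems of Aubin and Yau \cite{Au,Ya} (Yau's theorem if $c=0$), there are $\vp=\vp_\ee\in\cP(M,\oo)$ and a constant $a=a_\ee$ with
\begin{equation}\label{MA}
\oo_\vp^n=e^{h_\oo+c\vp-(1+c)\psi+a}\,\oo^n,\qquad\sup_M\vp=0.
\end{equation}
Then
\begin{equation}\label{ric}
u=(1+c)(\vp-\psi)+a,\qquad Ric_\vp+c\,\oo_\vp=(1+c)\theta>0,
\end{equation}
so $\vp\in\cP_c$.

We first bound $\vp$. The normalization implies $\int_M\vp\,\oo^n\geq-C$, by Green's formula. Integrating (\ref{MA}) and using $\psi\leq0$ and Jensen's inequality, we find $a\leq C$. Thus the density $F=\oo_\vp^n/\oo^n$ satisfies
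$$F\leq C|s|^{-2(1+c)/m},$$
and the right side lies in $L^2(\oo^n)$ because $m>2(1+c)$. By Ko\l odziej's estimate \cite{Ko}, the oscillation of $\vp$ is bounded in terms of $(M,\oo)$ and $\|F\|_{L^2}$. Hence $\|\vp\|_{C^0}\leq C$.

Next we use the explicit form of the $K$-energy (see \cite{CT}),
$$E_0(\vp)=\frac1V\int_MF\log F\,\oo^n+\frac1V\int_Mh_\oo(\oo^n-\oo_\vp^n)-(I-J)(\vp),$$
where Aubin's functionals satisfy $0\leq I-J\leq\mathrm{osc}\,\vp$. Since $-1\leq F\log F\leq F^2$, we get $|E_0(\vp)|\leq C$.

It remains to compute $T_j$. Put $A_j=\frac1V\int_M(\vp-\psi)\,\theta^j\wedge\oo_\vp^{n-j}$. By (\ref{ric}) and $\pbp(\vp-\psi)=\oo_\vp-\theta$, integration by parts yields
\begin{equation}\label{TA}
T_j(\vp)=(1+c)^{j+2}(A_{j+1}-A_j).
\end{equation}
Another integration by parts gives
$$V(A_j-B_j)=\int_M\vp\,\theta^j\wedge\oo_\vp^{n-j}-\sum_{i=0}^{n-j-1}\int_M\vp\,(\theta-\oo)\wedge\theta^j\wedge\oo_\vp^i\wedge\oo^{n-j-1-i}.$$
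The right side is a signed sum of at most $2n+1$ integrals of $\vp$ against positive measures of mass $V$. Therefore $A_j=B_j+O(1)$, and the proposition follows from (\ref{TA}) and Lemma \ref{lemB}.
\hfill$\square$\\

\noindent{\it Proof of Theorem \ref{theo1}.}
Apply Proposition \ref{prop} with $r=j+1$ and substitute in (\ref{taylor}). This gives (\ref{slope}) with $\kappa=(1+c)^{j+2}/(m\,j!)$, so 1 implies 3. By (\ref{taylor}) and $T_j\geq0$, 3 implies 2. Clearly 2 implies 1.
\hfill$\square$

\section{Lower bounds and critical points}

We now prove Theorems \ref{theo2}, \ref{theo3} and \ref{theo4}.

\subsection{On the threshold for $E_k$}

\noindent{\it Proof of Theorem \ref{theo2}.}
(1). We have $P_k^{(k-2)}(-c)=(k-2)!\,(2-(k-1)c)$. Along the family of Proposition \ref{prop} with $r=k-1$, the $K$-energy is bounded, so (\ref{taylor}) gives
$$E_k(\vp_\ee)=-\frac{((k-1)c-2)(1+c)^k}m\,\log\frac1\ee+O(1).$$
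This tends to $-\infty$ when $c>\frac2{k-1}$.

Let $c\leq\frac2{k-1}$. By Lemma \ref{lemA1}, all derivatives of $P_k$ at $-c$ are nonnegative, and we recover Li's inequality $E_k\geq(k+1)E_0+c_k$ on $\cP_c$. So a lower bound for $E_0$ gives one for $E_k$. Conversely, $\cP_c$ contains all metrics of positive Ricci curvature. Rubinstein \cite[Section 4]{Ru} proved that if $E_k$ is bounded below on these metrics, then $E_0$ is bounded below on $\cP(M,\oo)$.

(2). The terms in $E_0$ cancel in $\frac1{k+1}E_k-\frac1kE_{k-1}$, so Theorem \ref{theo1} applies with
$$P=\frac{P_k}{k+1}-\frac{P_{k-1}}k=\frac1{k(k+1)}\sum_{j=0}^{k-1}(j+1)x^j.$$
By Lemma \ref{lemA1}, condition 3 of that theorem holds exactly when $c\leq\frac1k$.
\hfill$\square$

\subsection{On the critical points of $E_1$}

\noindent{\it Proof of Theorem \ref{theo3}.}
Let $\delta E_1$ denote the derivative in the statement, and write $\langle f\rangle=\int_Mf\,e^{u/2}\oo_\vp^n$. We have
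$$n\,Ric_\vp\wedge\oo_\vp^{n-1}=(n-\Delta u)\,\oo_\vp^n,\qquad Ric_\vp^2-\oo_\vp^2=-\pbp u\wedge(2\oo_\vp-\pbp u).$$
Also, for a real $(1,1)$-form $\alpha$,
$$n(n-1)\dd u\wedge\alpha\wedge\oo_\vp^{n-2}=\big(|\nabla u|^2\,\mathrm{tr}\,\alpha-\alpha_{i\bar j}u_{\bar i}u_j\big)\oo_\vp^n.$$
Take $\dot\vp=e^{u/2}$ in (\ref{var}) and integrate each term by parts once. The result is
\begin{equation}\label{e1}
nV\,\delta E_1=\mathrm{Re}\,\langle u_{\bar i}(\Delta u)_i\rangle-(n-1)\langle|\nabla u|^2\rangle+\tfrac12\big\langle|\nabla u|^2\Delta u-u_{i\bar j}u_{\bar i}u_j\big\rangle.
\end{equation}
(For $n=1$ the last two terms vanish.) Since $R_{i\bar j}=\delta_{ij}-u_{i\bar j}$, the Ricci identity becomes
$$(\Delta u)_i=u_{ij\bar j}-R_{i\bar j}u_j=u_{ij\bar j}-u_i+u_{i\bar j}u_j.$$
Multiplying by $u_{\bar i}$ and integrating by parts, we obtain
\begin{equation}\label{e2}
\mathrm{Re}\,\langle u_{\bar i}(\Delta u)_i\rangle=\big\langle-|u_{ij}|^2-\tfrac12\mathrm{Re}(u_{ij}u_{\bar i}u_{\bar j})-|\nabla u|^2+u_{i\bar j}u_{\bar i}u_j\big\rangle.
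\end{equation}
The divergence $(e^{u/2}|\nabla u|^2u_j)_{\bar j}$ has integral zero, which says that
\begin{equation}\label{e3}
\big\langle|\nabla u|^2\Delta u+u_{i\bar j}u_{\bar i}u_j\big\rangle=-\big\langle\tfrac12|\nabla u|^4+\mathrm{Re}(u_{ij}u_{\bar i}u_{\bar j})\big\rangle.
\end{equation}
Inserting (\ref{e2}) and then (\ref{e3}) into (\ref{e1}) gives
\begin{align*}
nV\,\delta E_1&=\big\langle-|u_{ij}|^2-\tfrac12\mathrm{Re}(u_{ij}u_{\bar i}u_{\bar j})-n|\nabla u|^2\big\rangle+\tfrac12\big\langle|\nabla u|^2\Delta u+u_{i\bar j}u_{\bar i}u_j\big\rangle\\
&=-\big\langle|u_{ij}|^2+\mathrm{Re}(u_{ij}u_{\bar i}u_{\bar j})+\tfrac14|\nabla u|^4+n|\nabla u|^2\big\rangle.
\end{align*}
The first three terms add up to $|u_{ij}+\frac12u_iu_j|^2$, which proves the formula. At a critical point the left side is zero. Then $u$ is constant and $Ric_\vp=\oo_\vp$.
\hfill$\square$

\subsection{On the critical points of $E_k$ for $2\leq k\leq n-1$}

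Let $\lambda=(\lambda_1\leq\cdots\leq\lambda_n)$ be the eigenvalues of $Ric_\vp$ with respect to $\oo_\vp$; they are continuous on $M$. Let $\sigma_j$ be their elementary symmetric functions, and set $S_j=\sigma_j/\binom nj$. Then $S_j\,\oo_\vp^n=Ric_\vp^j\wedge\oo_\vp^{n-j}$, so every $S_j$ has average $1$. By (\ref{var}), $\vp$ is critical for $E_k$ if and only if
\begin{equation}\label{crit}
(k+1)\Delta S_k=(n-k)(S_{k+1}-1).
\end{equation}
Since $\Delta u=n(1-S_1)$, the metric is K\"ahler-Einstein as soon as $S_1\geq1$ on $M$.

We use two standard facts about the cone $\Gamma_j=\{S_1>0,\dots,S_j>0\}\subset\RR^n$ (see \cite{Ga,CNS}). It is a connected component of $\{S_j>0\}$, and Maclaurin's inequalities $S_1\geq S_2^{1/2}\geq\cdots\geq S_j^{1/j}$ hold on it.\\

\noindent{\it Proof of Theorem \ref{theo4}, part 1.}
Consider the Newton tensor $N=\sum_{j=0}^{k-1}(-1)^j\sigma_{k-1-j}Ric^j$, a smooth Hermitian endomorphism of the tangent bundle. Its $i$-th eigenvalue is the $(k-1)$-th elementary symmetric function of the $\lambda_l$ with $l\neq i$. Hence $N\geq0$ if and only if $Ric_\vp^{k-1}\wedge\oo_\vp^{n-k}\geq0$. Moreover,
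\begin{equation}\label{newton}
\begin{aligned}
\mathrm{tr}\,N&=(n-k+1)\sigma_{k-1},&\qquad\mathrm{tr}(N\,Ric)&=k\sigma_k,\\
\mathrm{tr}(N\,Ric^2)&=\sigma_1\sigma_k-(k+1)\sigma_{k+1},&\nabla\sigma_k&=\mathrm{tr}(N\,\nabla Ric).
\end{aligned}
\end{equation}

\begin{claim}\label{claim1}
$N\geq0$ on $M$.
\end{claim}

\begin{proof}
Differentiate (\ref{var}) along $\vp+tv$. The Ricci form has derivative $-\pbp\Delta v$, so after integration by parts the second variation is
$$H(v)=\frac{k(k+1)}V\int_M\sqrt{-1}\partial\Delta v\wedge\bar\partial\Delta v\wedge Ric_\vp^{k-1}\wedge\oo_\vp^{n-k}+O(\|v\|_{C^2}^2).$$
If $N$ has a negative eigenvalue somewhere, there are an open set $U$ and a smooth real function $f$ such that $\dd f\wedge Ric_\vp^{k-1}\wedge\oo_\vp^{n-k}<0$ on $U$. For a nonzero $\chi\in C_c^\infty(U)$ and $v=\chi\cos(\tau f)$, we get as $\tau\to\infty$
$$\tau^{-6}H(v)\longrightarrow\frac{k(k+1)}{2V}\int_M\chi^2|\nabla f|^4\,\dd f\wedge Ric_\vp^{k-1}\wedge\oo_\vp^{n-k}<0.$$
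Functions with disjoint supports are orthogonal for $H$. Using arbitrarily many cutoffs $\chi$ with disjoint supports, we see that the index is infinite, a contradiction.
\end{proof}

\begin{claim}\label{claim2}
$\lambda\in\Gamma_{k-1}$ on $M$.
\end{claim}

\begin{proof}
By Claim \ref{claim1}, $\sigma_{k-1}\geq0$. Suppose that $\sigma_{k-1}(p)=0$. Then $N(p)=0$, and $\nabla N(p)=0$ because $N\geq0$ everywhere. By (\ref{newton}), $\sigma_k(p)=\sigma_{k+1}(p)=0$, and $\nabla\sigma_k$ vanishes to second order at $p$, so $\Delta\sigma_k(p)=0$. This contradicts (\ref{crit}), as $k<n$. Thus $\sigma_{k-1}>0$ on $M$. At a maximum of $u$ we have $Ric_\vp\geq\oo_\vp$, so $\lambda\in\Gamma_{k-1}$ there. The claim follows because $M$ is connected.
\end{proof}

We conclude with the minimum principle, as in \cite{To}. At a minimum point $p$ of $S_k$, (\ref{crit}) gives $S_{k+1}(p)\geq1$. By Claim \ref{claim1} and (\ref{newton}),
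$$\sigma_1\sigma_k\geq(k+1)\sigma_{k+1}>0\quad\text{at }p.$$
Since $k\geq2$, Claim \ref{claim2} gives $\sigma_1>0$, and so $\sigma_k(p)>0$. Hence $\lambda(p)\in\Gamma_{k+1}$, and $S_k(p)\geq1$ by Maclaurin's inequality. Therefore $S_k\geq1$ and $\lambda\in\Gamma_k$ on all of $M$, which implies $S_1\geq1$.
\hfill$\square$\\

\noindent{\it Proof of Theorem \ref{theo4}, part 2.}
Let $\Omega$ be the set of points where $\lambda\in\Gamma_k$ and $S_k>1$. It is open and closed in $\{S_k>1\}$. Let $\zeta$ be a smooth nondecreasing function that vanishes on $(-\infty,1+\delta]$ and equals $1$ on $[1+2\delta,\infty)$. The function equal to $\zeta(S_k)$ on $\Omega$ and to zero elsewhere is smooth on $M$. Testing (\ref{crit}) against it gives
$$(n-k)\int_\Omega\zeta(S_k)(S_{k+1}-1)\,\oo_\vp^n=-(k+1)\int_\Omega\zeta'(S_k)|\nabla S_k|^2\,\oo_\vp^n\leq0.$$
Letting $\delta\to0$, and recalling that $S_{k+1}$ has average $1$, we obtain
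$$\int_{M\setminus\Omega}(S_{k+1}-1)\,\oo_\vp^n\geq0.$$
Let $\Theta$ and $\Theta_0$ be as in Lemma \ref{lemA2}. Since $\Theta$ is a linear combination of the $S_j$, its average is $\Theta_0$. That lemma now yields
$$0\leq\int_{M\setminus\Omega}(S_{k+1}-1)\,\oo_\vp^n\leq\int_{M\setminus\Omega}(\Theta-\Theta_0)\,\oo_\vp^n=-\int_\Omega(\Theta-\Theta_0)\,\oo_\vp^n\leq0.$$
As $\Theta>\Theta_0$ on the open set $\Omega$, this set is empty. It follows that $S_{k+1}-1=\Theta-\Theta_0$ everywhere. By the equality case of Lemma \ref{lemA2}, $S_1\geq1$ on $M$.
\hfill$\square$

\appendix
\section{Two elementary lemmas}

The first lemma was used for Theorem \ref{theo2}. The sufficiency of $c\leq\frac2d$ for the first polynomial is Lemma A.1 of \cite{Li}; the proof below is different and treats both polynomials at once.

\begin{lem}\label{lemA1}
Let $d\geq1$ and $c\geq0$. The derivatives of all orders $j\geq0$ of $\sum_{i=0}^d(d+1-i)x^i$ at $-c$ are nonnegative if and only if $c\leq\frac2d$. For $\sum_{i=0}^d(i+1)x^i$, the corresponding condition is $c\leq\frac1{d+1}$.
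\end{lem}

\begin{proof}
By Euler's beta integral, the two polynomials equal
$$(d+1)(d+2)\int_0^1t^{p-1}(1-t)^{q-1}\big(t+(1-t)x\big)^d\,dt$$
with $(p,q)=(2,1)$ and $(p,q)=(1,2)$ respectively. We must show that the condition is $c\leq p/(q+d-1)$.

Fix $0\leq j\leq d-1$; the derivative of order $d$ is positive. Put $a=\frac c{1+c}$ and
$$M_l=\int_0^1t^{p-1}(1-t)^{q+j-1}(t-a)^l\,dt.$$
The $j$-th derivative at $-c$ is a positive multiple of $M_{d-j}$. Integrating the derivative of $t^p(1-t)^{q+j}(t-a)^l$ over $[0,1]$ gives, for $l\geq0$,
$$(p+q+j+l)M_{l+1}=\Big(\frac{p-(q+j)c}{1+c}+l(1-2a)\Big)M_l+l\,a(1-a)M_{l-1},$$
where the last term is absent for $l=0$. The case $j=d-1$, $l=0$ shows that $c\leq p/(q+d-1)$ is necessary.

Assume this bound. Then $p-(q+j)c\geq0$, so $M_1\geq0$, which settles $d=1$. For $d\geq2$ the bound also gives $c\leq1$, that is, $a\leq\frac12$. All coefficients in the recurrence are then nonnegative, and $M_l\geq0$ for every $l$ by induction.
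\end{proof}

The second lemma was used for Theorem \ref{theo4}. Let $2\leq k\leq n-1$ and $c=\frac2{3k}$. For $\lambda\in\RR^n$ write $\lambda+c=(\lambda_1+c,\dots,\lambda_n+c)$, and define
$$\Theta(\lambda)=\sum_{1\leq l\leq(k+1)/2}\binom{k+1}{2l}c^{2l}\,S_{k+1-2l}(\lambda+c),\qquad\Theta_0=\Theta(1,\dots,1).$$
Since $S_j(\lambda+c)=\sum_i\binom jic^{j-i}S_i(\lambda)$, the function $\Theta$ is a combination of $S_0=1,S_1,\dots,S_{k-1}$ with positive coefficients whose sum is $\Theta_0$.

\begin{lem}\label{lemA2}
Suppose that $\lambda_i\geq-c$ for all $i$. If $\lambda\in\Gamma_k$ and $S_k>1$, then $\Theta>\Theta_0$. In all other cases
$$S_{k+1}-1\leq\Theta-\Theta_0,$$
and equality implies $S_1\geq1$.
\end{lem}

\begin{proof}
In the first case, Maclaurin's inequalities give $S_j>1$ for $1\leq j\leq k$, so $\Theta>\Theta_0$.

For the rest we need $\Theta_0<1$. By the binomial theorem and $1+2c\leq(1+c)^2$,
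$$\Theta_0=\frac{(1+2c)^{k+1}+1}2-(1+c)^{k+1}\leq\frac12\big((1+c)^{k+1}-1\big)^2.$$
The quantity $(1+\frac2{3k})^{k+1}$ decreases in $k$ and equals $\frac{64}{27}$ for $k=2$. Hence $\Theta_0\leq\frac12(\frac{37}{27})^2<1$.

The assertion involves only $S_1,\dots,S_{k+1}$. Differentiating $\prod_i(x-\lambda_i)$ exactly $n-k-1$ times preserves these normalized functions of the roots. By Rolle's theorem the roots remain real and at least $-c$. So we may assume $n=k+1$, in which case
$$S_{k+1}=\prod_i\lambda_i,\qquad\Theta=\sum_{l\geq1}c^{2l}\sigma_{k+1-2l}(\lambda+c)\geq0.$$

Suppose that all $\lambda_i>0$. Then $\lambda\in\Gamma_k$, so $S_k\leq1$ by assumption. Maclaurin's inequalities give $S_{k+1}\leq1$ and $S_j\geq S_{k+1}^{j/(k+1)}\geq S_{k+1}$ for $0\leq j\leq k$. Therefore
$$\Theta-\Theta_0\geq\Theta_0(S_{k+1}-1)\geq S_{k+1}-1.$$
Equality forces $S_{k+1}=1$, and then $S_1\geq1$.

Suppose finally that some $\lambda_i\leq0$. We claim that $S_{k+1}\leq\Theta$. This is clear if $S_{k+1}\leq0$. Otherwise exactly $2l\geq2$ entries are negative and the others are positive, so
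$$S_{k+1}\leq c^{2l}\prod_{\lambda_i>0}(\lambda_i+c)\leq c^{2l}\sigma_{k+1-2l}(\lambda+c)\leq\Theta.$$
Thus $S_{k+1}-1\leq\Theta-1<\Theta-\Theta_0$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Au} T. Aubin, \'Equations du type Monge-Amp\`ere sur les vari\'et\'es k\"ahl\'eriennes compactes, Bull. Sci. Math. 102 (1978), 63--95.
\bibitem{Ba} S. Bando, The K-energy map, almost Einstein K\"ahler metrics and an inequality of the Miyaoka-Yau type, T\^ohoku Math. J. 39 (1987), 231--235.
\bibitem{BM} S. Bando, T. Mabuchi, Uniqueness of Einstein K\"ahler metrics modulo connected group actions, Adv. Stud. Pure Math. 10 (1987), 11--40.
\bibitem{CNS} L. Caffarelli, L. Nirenberg, J. Spruck, The Dirichlet problem for nonlinear second order elliptic equations III, Acta Math. 155 (1985), 261--301.
\bibitem{CDS} X. X. Chen, S. Donaldson, S. Sun, K\"ahler-Einstein metrics on Fano manifolds I, J. Amer. Math. Soc. 28 (2015), 183--197.
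\bibitem{CLW} X. X. Chen, H. Li, B. Wang, On the K\"ahler-Ricci flow with small initial $E_1$ energy (I), arXiv:math/0609694.
\bibitem{CT} X. X. Chen, G. Tian, Ricci flow on K\"ahler-Einstein surfaces, Invent. Math. 147 (2002), 487--544.
\bibitem{Ga} L. G\aa rding, An inequality for hyperbolic polynomials, J. Math. Mech. 8 (1959), 957--965.
\bibitem{Ko} S. Ko\l odziej, The complex Monge-Amp\`ere equation, Acta Math. 180 (1998), 69--117.
\bibitem{Li} H. Li, A new formula for the energy functionals $E_k$ and its applications, arXiv:math/0609724.
\bibitem{Ma} G. Maschler, Central K\"ahler metrics, Trans. Amer. Math. Soc. 355 (2003), 2161--2182.
\bibitem{Ob} M. Obata, The conjectures on conformal transformations of Riemannian manifolds, J. Differential Geom. 6 (1971), 247--258.
\bibitem{Pa} N. Pali, A consequence of a lower bound of the K-energy, arXiv:math/0506149.
\bibitem{Ru} Y. A. Rubinstein, On energy functionals, K\"ahler-Einstein metrics, and the Moser-Trudinger-Onofri neighborhood, J. Funct. Anal. 255 (2008), 2641--2660; arXiv:math/0612440.
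\bibitem{SW} J. Song, B. Weinkove, Energy functionals and canonical K\"ahler metrics, Duke Math. J. 137 (2007), 159--184.
\bibitem{Ti} G. Tian, K-stability and K\"ahler-Einstein metrics, Comm. Pure Appl. Math. 68 (2015), 1085--1156.
\bibitem{To} V. Tosatti, On the critical points of the $E_k$ functionals in K\"ahler geometry, Proc. Amer. Math. Soc. 135 (2007), 3985--3988; arXiv:math/0506021.
\bibitem{Ya} S.-T. Yau, On the Ricci curvature of a compact K\"ahler manifold and the complex Monge-Amp\`ere equation I, Comm. Pure Appl. Math. 31 (1978), 339--411.
\end{thebibliography}

\end{document}
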